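# How much dark energy can cosmic Hawking radiation carry?

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the Hawking radiation of conformal fields inside the event horizon of a flat universe has energy $E=T_HS/2$, up to subleading terms, for every expansion history. The factor $1/2$ is the same for all local UV cutoffs that yield an area law without a reflecting wall, and for Pauli–Villars cutoffs. If this radiation is the dark energy and carries the horizon entropy, the holographic parameter is $d=1/\sqrt2$, rather than the previously proposed $1$ or $\sqrt2$. Published joint fits of the holographic model give $d=0.64$–$0.70$, although they favor $\Lambda$CDM over that model.

## I. Introduction

In this paper we calculate the energy of the Hawking radiation inside the cosmic event horizon and use it to fix the free parameter of holographic dark energy (HDE). The HDE density is [1,2]

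$$\rho_\Lambda=\frac{3d^2M_P^2}{R_h^2},\qquad R_h=a(t)\int_t^{t_e}\frac{dt'}{a(t')},\tag{1}$$

where $M_P$ is the reduced Planck mass and $t_e\le\infty$ is the end of the expansion. The constant $d$ controls the equation of state and the fate of the universe. Current analyses treat it as a number that theory does not supply [3].

Lee, Kim and Lee [4] proposed that HDE is the energy $E$ of cosmic Hawking radiation. Their proposal rests on two hypotheses.

(i) The radiation gravitates as a homogeneous, separately conserved component with $\rho_\Lambda=E/V$, where $V=4\pi R_h^3/3$.

(ii) Its entropy $S$ is the horizon entropy $S_{BH}=8\pi^2M_P^2R_h^2$.

With $T_H=1/2\pi R_h$, hypothesis (i) reads

$$d^2=\frac{E}{T_HS_{BH}}.\tag{2}$$

They borrowed this temperature from de Sitter space [5] and postulated either $dE=T_H\,dS$ or $dE=d(T_HS)$, obtaining $d=\sqrt2$ or $d=1$. They left the exact calculation of $E$ as an open task. Other thermodynamic arguments also give $d=1$ [6,7]. Calculations based on entanglement [8] or Casimir energy [9] reproduce the form of Eq. (1), but with a regulator-dependent coefficient.

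The closest calculations to ours concern stationary horizons. A brick wall gives $E=\tfrac34T_HS$ [10,11]. A Pauli–Villars regulator gives a leading free energy proportional to $T^2$ [12], and the corresponding de Sitter mode density is known exactly [13]. For free fields with that regulator on a stationary background, the ratio $1/2$ is implicit in these works.

We keep (i) and (ii) and replace the thermodynamic postulates by a calculation. We obtain an exact formula for $E$ in terms of the entropy, valid for any expansion history and any local cutoff. We also obtain an identity that traces the difference between $3/4$ and $1/2$ to the pressure on the wall, with a remainder bounded independently of the cutoff. To our knowledge these results, and the value of $d$ they imply, are new.

Section II describes the radiation in a general flat universe. Section III derives its energy. Section IV compares the result with observations, and Sec. V discusses its scope.

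## II. Quantum nature of the radiation

Consider $ds^2=a^2(-d\eta^2+d\mathbf X^2)$, with any scale factor for which $R_h$ is finite, and choose $\eta=-R_h/a$. The interior of the event horizon is $|\mathbf X|<-\eta$. Setting $-\eta=e^{-\tau}\cosh x$ and $|\mathbf X|=e^{-\tau}\sinh x$ gives

$$ds^2=\frac{R_h^2}{\cosh^2x}\left(-d\tau^2+dx^2+\sinh^2x\,d\Omega^2\right).\tag{3}$$

The expansion history appears only in the conformal factor. We write

$$v=\frac{a|\mathbf X|}{R_h}=\tanh x,\qquad \gamma=(1-v^2)^{-1/2}=\cosh x .$$

The orbits of $\partial_\tau$ move inward with speed $v$ relative to comoving observers.

Take a conformally coupled massless scalar $\phi$ in the conformal vacuum. Its two-point function is $[4\pi^2aa'(|\Delta\mathbf X|^2-\Delta\eta^2)]^{-1}$. In the new coordinates

$$|\Delta\mathbf X|^2-\Delta\eta^2=2e^{-\tau-\tau'}(\cosh D-\cosh\Delta\tau),$$

where $D$ is the distance in the unit hyperbolic space of Eq. (3). The rescaled field $R_h\phi/\gamma$ therefore has the two-point function

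$$G=\frac1{8\pi^2(\cosh D-\cosh\Delta\tau)}=\sum_{n\in\mathbb Z}G_0(\Delta\tau+2\pi in),\tag{4}$$

where

$$G_0=\frac{D}{4\pi^2\sinh D\,(D^2-\Delta\tau^2)}=\int_0^\infty\frac{k^2dk}{2\pi^2}\,\frac{e^{-ik\Delta\tau}}{2k}\,\frac{\sin kD}{k\sinh D}\tag{5}$$

belongs to the ground state of $\partial_\tau$. The usual $i0$ prescription is understood, and the sum follows from $\sum_n(z+2\pi in)^{-1}=\tfrac12\coth(z/2)$.

Equation (4) says that each mode has occupation number $(e^{2\pi k}-1)^{-1}$. This is the known thermality of the vacuum inside a light cone, which also holds for photons and massless fermions [14]. These quanta are the cosmic Hawking radiation.

In the rest frame of the orbits, a quantum has energy $\epsilon=\gamma k/R_h$. By Eq. (5) there are exactly $\epsilon^2d\epsilon/2\pi^2$ modes per unit rest volume. The radiation is thus locally a Planck gas at temperature

$$T=\gamma T_H,\qquad T_H=\frac1{2\pi R_h}.\tag{6}$$

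No slow variation of $R_h$ has been assumed. The spectrum refers to the time $\tau$, with $d\tau=dt/R_h$ at the center. (A different construction assigns $H/2\pi$ to the Hubble horizon [15].)

Let $\rho$ and $s$ be the rest-frame energy and entropy densities of the gas. A cell $d^3r$ at fixed cosmic time has rest volume $\gamma\,d^3r$. The energy of a quantum conjugate to $T_H$ is $k/R_h=\epsilon/\gamma$. Hence

$$E=4\pi R_h^3\int_0^1\rho\,v^2dv,\qquad S=4\pi R_h^3\int_0^1\gamma s\,v^2dv .\tag{7}$$

In de Sitter space, $E$ is the Killing energy above the static vacuum. In general it is the charge of $R_h^{-1}\partial_\tau$. For a homogeneous comoving fluid the same charge equals $\rho_\Lambda V$, whatever the pressure, so $V$ is the appropriate volume in (i).

Both integrals diverge at the horizon. We call a UV cutoff *local* if it leaves a gas with a pressure function $P(T,v)$ that does not depend on $R_h$, such that

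$$P(0,v)=0,\qquad s=\partial_TP\ge0,\qquad \rho=Ts-P\ge0 .$$

We take $P$ to be continuously differentiable in $T$ and $S$ to be finite. An example is any weighting of the modes,

$$P=-T\int\frac{d^3p}{(2\pi)^3}\,f(\mathbf p,v)\ln\left(1-e^{-|\mathbf p|/T}\right),\qquad 0\le f\le1,\tag{8}$$

with $f$ falling sufficiently fast above a scale $k_u$. The dependence on $v$ allows the cutoff to be imposed in other frames. We do not need the form (8), so interacting matter in local equilibrium is also covered.

## III. Dark energy and the entropy of the radiation

A simple estimate already restricts the answer. When energy is measured from the ground state, the partition function satisfies $\ln Z=S-E/T_H>0$. Equation (2) then gives $d<1$ whenever $S\le S_{BH}$. We now calculate how far below 1 it lies.

For a local cutoff, define the mean pressure

$$\bar P(T)=3\int_0^1P(\gamma T,v)\,v^2dv=\int_0^T\bar s(T')\,dT',\qquad \bar s(T)=3\int_0^1\gamma\,s(\gamma T,v)\,v^2dv .$$

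The two integrations may be exchanged because $s\ge0$. Equation (7) becomes

$$S=V\bar s(T_H),\qquad E=T_HS-V\bar P(T_H).\tag{9}$$

Differentiating gives the first law obeyed by the radiation,

$$dE=T_H\,dS-\bar P\,dV.\tag{10}$$

The postulate $dE=T_H\,dS$ omits the work term in Eq. (10). The postulate $E=T_HS$ omits the free energy $-V\bar P$ in Eq. (9).

The omitted terms are determined by the entropy itself. Let $S(R)$ be the entropy for horizon radius $R$ with the same cutoff. By Eq. (9), $\bar s(1/2\pi R)=3S(R)/4\pi R^3$. Substituting $T'=1/2\pi R$ in the integral for $\bar P$ gives

$$\boxed{\;E=T_H\left[S(R_h)-R_h^4\int_{R_h}^\infty\frac{S(R)}{R^5}\,dR\right].\;}\tag{11}$$

This is exact for every local cutoff and every expansion history. For an area law, the second term is half of the first. More precisely, if $|S(R)/S_{BH}(R)-1|\le\delta$ for $R\ge R_h$, then Eqs. (2) and (11) give $|d^2-\tfrac12|\le\tfrac32\delta$.

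When does the area law hold, and how large are the corrections? Consider cutoffs imposed in the rest frame of the radiation, so that $P=P(T)$. Assume also $P\le N\pi^2T^4/90$, as for at most $N$ species. Changing variables to $T=\gamma T_H$ in Eq. (7) gives

$$S=2R_h^2\int_{T_H}^\infty\frac{s(T)}{T^2}\sqrt{1-\frac{T_H^2}{T^2}}\;dT.\tag{12}$$

Thus $S$ is finite exactly when $\int^\infty s\,T^{-2}dT$ converges. The bound on $P$ makes this integral converge at $T=0$ as well. By monotone convergence, $S/R_h^2$ tends to a constant as $R_h\to\infty$, so the area law is automatic. For one scalar with a sharp cutoff, $S\simeq k_u^2R_h^2/6$, and (ii) places $k_u$ at the Planck scale.

To include brick walls, let the gas fill only $v\le v_w$, and let $T_w$ be its temperature at the wall. Since $d\gamma/dv=\gamma^3v$, we have $dP/dv=(\rho+P)\gamma^2v$. It follows that

$$\frac{d}{dv}\left[v(1-v^2)P\right]=(1-v^2)P+v^2(\rho-P).$$

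Equation (7) gives $2E-T_HS=4\pi R_h^3\int v^2(\rho-P)\,dv$. Integrating the preceding line from $0$ to $v_w$, we obtain

$$\frac{2E}{T_H}=S+W-Q,\tag{13}$$

where

$$W=2R_h^2\,v_w\frac{P(T_w)}{T_w^2},\qquad Q=8\pi^2R_h^4\int_0^{v_w}(1-v^2)P\,dv .$$

The wall term $W$ vanishes when the wall is removed at finite entropy. Indeed,

$$\frac{P(T_w)}{T_w^2}=\int_0^{T_w}\left(\frac{T}{T_w}\right)^2\frac{s(T)}{T^2}\,dT\longrightarrow0\qquad(T_w\to\infty)$$

by dominated convergence.

To bound $Q$, split its integral at $v=\tanh x_1$. In the inner part use $P\le N\pi^2(\gamma T_H)^4/90$ and $\gamma^2dv=dx$. This part is at most $Nx_1/180$. In the outer part use $1-v^2\le v^2/\sinh^2x_1$ and

$$8\pi^2R_h^4\int_0^{v_w} v^2P\,dv=S-E/T_H\le S .$$

This part is at most $S/\sinh^2x_1$. Choosing $\sinh^2x_1=S/N$ gives

$$0\le Q\le N\left[1+\frac1{180}\operatorname{arsinh}\sqrt{S/N}\right].\tag{14}$$

The cutoff does not appear in this bound. For $S\sim10^{122}$ it gives $Q<2N$. Without a wall, $E=T_HS/2$ therefore holds to relative accuracy $2N/S$.

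A wall can only raise the ratio, since $W\ge0$. Suppose that $P/T^4$ is nonincreasing, as it is for any nonincreasing weight $f(|\mathbf p|)$. Then $\rho\le3P$, and

$$\tfrac12(S-Q)\le \frac{E}{T_H}\le\tfrac34S.\tag{15}$$

The lower end is attained without a wall, and the upper end by a pure brick wall. At leading order, the excess of the brick-wall value over $1/2$ is entirely due to the pressure on the wall.

So far the cutoff has selected a frame. We next count modes with a covariant cutoff and without assuming local equilibrium, following the method of Refs. [12,13,16]. Introduce Pauli–Villars fields with weights $c_i$ and masses $M_i$, where $c_0=1$, $M_0=0$ and

$$\sum_ic_i=\sum_ic_iM_i^2=0 .$$

The other masses are fixed multiples of $k_u$. We define the cutoff at time $t$ by holding $\mu_i=M_iR_h(t)$ fixed in the mode equation. In de Sitter space this is the ordinary prescription.

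The partial waves on the metric (3) obey

$$-u''+\left[\frac{\ell(\ell+1)}{\sinh^2x}+\frac{\mu^2}{\cosh^2x}\right]u=k^2u.\tag{16}$$

Put $\nu^2=\mu^2-\tfrac14$ and $z_\pm=\tfrac12(\ell+\tfrac32\pm i\nu+ik)$. The regular solution is

$$u=(\tanh x)^{\ell+1}(\cosh x)^{ik}\,{}_2F_1\!\left(z_+-ik,\,z_--ik;\,\ell+\tfrac32;\,\tanh^2x\right).$$

At large $x$ it tends to $Be^{ikx}+\text{c.c.}$, where

$$B=\frac{2^{-ik}\,\Gamma(\ell+\frac32)\,\Gamma(ik)}{\Gamma(z_+)\Gamma(z_-)} .$$

In a large box $x<L$ the mode density is $(L+\partial_k\arg B)/\pi$. Terms independent of the mass cancel in the sum over $i$, so the box can be removed. What remains is $-\frac1{2\pi}\sum_ic_i\operatorname{Re}[\psi(z_+)+\psi(z_-)]$.

Now use Gauss's integral $\psi(z)=\int_0^\infty[e^{-y}/y-e^{-zy}/(1-e^{-y})]\,dy$ with $y=2\sigma$. Summing over $\ell$ with $\sum_\ell(2\ell+1)q^\ell=(1+q)/(1-q)^2$ gives the total mode density

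$$g(k)=\frac1\pi\int_0^\infty\chi(\sigma)\cos k\sigma\,d\sigma,\qquad \chi(\sigma)=\frac{2\sum_ic_i\cos\nu_i\sigma}{[2\sinh(\sigma/2)]^3},\tag{17}$$

in agreement with Ref. [13].

Let $\lambda=k_uR_h\gg1$. The two conditions on $c_i$ cancel the terms of order $\sigma^0$ and $\sigma^2$ in the numerator. Hence, with $C$ independent of $\lambda$,

$$|\chi|\le C\lambda^4\sigma\ \ (\sigma\le\lambda^{-1}),\qquad |\chi|\le C\sigma^{-3}\ \ (\lambda^{-1}\le\sigma\le1),\qquad |\chi|\le Ce^{-\sigma}\ \ (\sigma\ge1).\tag{18}$$

These bounds justify the exchanges of sums and integrals here and below. At inverse temperature $b$,

$$\ln Z=-\int_0^\infty g(k)\ln(1-e^{-bk})\,dk=\frac1\pi\int_0^\infty\chi(\sigma)\sum_{n\ge1}\frac{b}{n^2b^2+\sigma^2}\,d\sigma .$$

The Hawking radiation has $b=2\pi$, $E/T_H=-b\,\partial_b\ln Z$ and $S=\ln Z+E/T_H$. Therefore

$$S-\frac{2E}{T_H}=\partial_b(b\ln Z)=\frac1\pi\int_0^\infty\chi(\sigma)\sum_{n\ge1}\frac{2b\sigma^2}{(n^2b^2+\sigma^2)^2}\,d\sigma .$$

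The sum is at most $2\zeta(4)\sigma^2/b^3=\pi\sigma^2/360$. With Eq. (18), this gives

$$\left|S-\frac{2E}{T_H}\right|\le\frac1{360}\int_0^\infty\sigma^2|\chi|\,d\sigma=O(\ln\lambda).\tag{19}$$

The same estimate gives $S=\frac16\int_0^\infty\chi\,d\sigma+O(\ln\lambda)$. Rescaling $\sigma$ by $\lambda$ and integrating twice by parts yields the area law of Ref. [12], $S\simeq\frac16R_h^2\sum_ic_iM_i^2\ln M_i$. Thus $E=T_HS/2$ again, with relative error $O(\lambda^{-2}\ln\lambda)$.

As a check, for one scalar the range $\lambda^{-1}<\sigma<1$ gives $S-2E/T_H\simeq\frac1{180}\ln\lambda$. A sharp local cutoff gives the same logarithm in $Q$.

The argument extends to fields with spin. Each photon polarization obeys Eq. (16) with $\mu=0$ and $\ell\ge1$. We regulate it in the same way, and omitting $\ell=0$ only decreases $|\chi|$. For a Dirac field, Eq. (17) holds with an overall factor 4 and $\nu_i=\mu_i$ [13]. Fermi statistics inserts $(-1)^{n+1}$ in the sum over $n$, which leaves the bound (19) intact. In de Sitter space the proof also allows a nonzero physical mass.

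Inserting $E=T_HS/2$ in Eq. (2) gives $d^2=S/2S_{BH}$. Under hypotheses (i) and (ii) we conclude that

$$\boxed{\;\rho_\Lambda=\frac{3M_P^2}{2R_h^2},\qquad d=\frac1{\sqrt2}.\;}\tag{20}$$

Neither the number of species nor the shape of the cutoff appears. If (ii) is weakened to the holographic bound $S\le S_{BH}$, the result is $d\le1/\sqrt2$. Even with a reflecting wall, Eq. (15) allows at most $d=\sqrt3/2$.

## IV. Observational constraints

Under (i), the cosmological equation of state follows from energy conservation. Using $\dot R_h=HR_h-1$ and $HR_h=d/\sqrt{\Omega_\Lambda}$, one has $w_\Lambda=-\frac13(1+2\sqrt{\Omega_\Lambda}/d)$. With pressureless matter, $d\Omega_\Lambda/d\ln a=-3w_\Lambda\Omega_\Lambda(1-\Omega_\Lambda)$ [2]. Equation (20) then gives

$$w_\Lambda=-\frac{1+2\sqrt{2\Omega_\Lambda}}3,\qquad w_1\equiv\left.\frac{dw_\Lambda}{dz}\right|_{0}=-w^0_\Lambda\sqrt{2\Omega^0_\Lambda}\,(1-\Omega^0_\Lambda).\tag{21}$$

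For the value $\Omega^0_\Lambda=0.73$ used in Ref. [4], we find $w^0_\Lambda=-1.14$ and $w_1=0.37$. The data quoted there were $-1.03\pm0.15$ and $0.405^{+0.562}_{-0.587}$.

Recent data constrain $d$ more sharply. The table shows the fits of Ref. [3] to the cosmic microwave background (CMB), DESI 2024 baryon acoustic oscillations and three supernova samples. The last four columns give the distance to each prediction in units of the quoted error.

| CMB + DESI + | fitted $d$ | $1/\sqrt2$ | $\sqrt3/2$ | $1$ | $\sqrt2$ |
|---|---|---|---|---|---|
| PantheonPlus | $0.673\pm0.023$ | 1.5 | 8.4 | 14 | 32 |
| Union3 | $0.642\pm0.028$ | 2.3 | 8.0 | 13 | 28 |
| DESY5 | $0.701\pm0.024$ | 0.3 | 6.9 | 12 | 30 |

Of these four values, only Eq. (20) is compatible with the joint fits.

This agreement holds within the HDE family and does not establish the model. The same analysis favors $\Lambda$CDM over HDE, with a logarithmic Bayes factor of about 27–29. Subsets of the data also pull in different directions: $d\simeq1.0$–$1.15$ without the CMB, and $d\simeq0.46$ without supernovae [3].

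The calculation also fixes the future of the model. By Eq. (21), $w_\Lambda$ falls through $-1$ at $\Omega_\Lambda=1/2$, when dark energy overtakes matter. The horizon then shrinks, and the expansion ends in a big rip. A shrinking horizon is usually avoided by choosing $d\ge1$ [2,6]. That choice is unavailable for Hawking radiation with $S\le S_{BH}$, because $\ln Z>0$. A firm measurement of $w^0_\Lambda>-1$ would refute Eq. (20).

## V. Discussion

The energy of cosmic Hawking radiation is determined by its entropy through Eq. (11). An area law forces $\bar P=E/V$, so on average the radiation has the thermodynamics of the stiff fluid familiar from holographic cosmology [17]. The work $\bar P\,dV$ then takes up three quarters of $T_H\,dS$, which lowers $d^2$ from 2 to $1/2$. Equation (11) also applies to other entropy laws. If a local cutoff gives $S\propto R_h^\alpha$ with $\alpha\le3$, then $E/T_HS=(3-\alpha)/(4-\alpha)$.

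Equations (11), (13)–(15) and (19) are statements about the radiation and do not use (i) or (ii). The value of $d$ uses both, and we have derived neither. Hypothesis (i) in particular goes beyond standard semiclassical gravity, where the negative energy of the ground state cancels the thermal energy near the horizon [11]. It also assigns the cosmological pressure through conservation, and that pressure is distinct from $\bar P$.

Two extensions remain open. We have treated interactions only in local equilibrium, and massive fields exactly only in de Sitter space. Within the classes studied here, the proposal of Ref. [4] has no adjustable coefficient left and can be tested directly through Eq. (21).

## References

[1] A. G. Cohen, D. B. Kaplan and A. E. Nelson, Phys. Rev. Lett. **82**, 4971 (1999).

[2] M. Li, Phys. Lett. B **603**, 1 (2004), hep-th/0403127.

[3] T.-N. Li, Y.-H. Li, G.-H. Du, P.-J. Wu, L. Feng, J.-F. Zhang and X. Zhang, arXiv:2411.08639.

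[4] J.-W. Lee, H.-C. Kim and J. Lee, arXiv:0803.1987.

[5] G. W. Gibbons and S. W. Hawking, Phys. Rev. D **15**, 2738 (1977).

[6] Q.-G. Huang and M. Li, JCAP **08** (2004) 013, astro-ph/0404229.

[7] J.-W. Lee, arXiv:1003.1878.

[8] J.-W. Lee, J. Lee and H.-C. Kim, JCAP **08** (2007) 005.

[9] M. Li, R.-X. Miao and Y. Pang, Phys. Lett. B **689**, 55 (2010).

[10] G. 't Hooft, Nucl. Phys. B **256**, 727 (1985).

[11] S. Mukohyama and W. Israel, Phys. Rev. D **58**, 104005 (1998), gr-qc/9806012.

[12] J.-G. Demers, R. Lafrance and R. C. Myers, Phys. Rev. D **52**, 2245 (1995), gr-qc/9503003.

[13] D. Anninos, F. Denef, Y. T. A. Law and Z. Sun, arXiv:2009.12464.

[14] D. Buchholz, in *Proceedings of the International Conference on Operator Algebras, Ideals and their Applications in Theoretical Physics* (Leipzig, 1977); P. Candelas and J. S. Dowker, Phys. Rev. D **19**, 2902 (1979).

[15] U. Leonhardt, arXiv:2011.09930.

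[16] Y. T. A. Law and K. Parmentier, arXiv:2207.07024.

[17] T. Banks and W. Fischler, hep-th/0111142.
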